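\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\let\scr=\mathcal
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\1}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Spc}{\mathcal S\mathrm{pc}}
\newcommand{\PSh}{\mathcal P}
\newcommand{\SmQA}{\mathrm{SmQA}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Cor}{\mathrm{Cor}}
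\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\fet}{\mathrm{f\acute et}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wequi}{\simeq}
\newcommand{\ph}{\mathord-}
\newcommand{\sslash}{/\mkern-6mu/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\colim}{colim}

\title{The exact range of the motivic Guillou--May theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite constant group of invertible order, Bachmann showed that equivariant motivic spectra arise from motivic spaces with finite étale transfers by inverting the trivial representation sphere alone. We find the exact range of this theorem. Let $\scr X\to\scr Y$ be a morphism of stacks which are Nisnevich locally quotients of quasi-affine schemes by $\GL_n$. Then $\SH(\scr X)$ arises from motivic spaces with finite étale transfers over $\scr X$ by inverting the spheres coming from $\scr Y$ if and only if the relative stabilizers have unipotent identity components. In particular the theorem holds for all qcqs DM-stacks with separated diagonal, tame or not, and it fails for $B\mu_p$ in characteristic $p$. We also determine which individual Thom spaces become invertible, and show that adding finite étale transfers does not change $\SH(\scr X)$.
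\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The motivic Guillou--May theorem and its range}
For a qcqs algebraic stack $\scr X$, let $\Spc(\scr X)$ be the $\infty$-category of Nisnevich sheaves on smooth quasi-affine $\scr X$-stacks which invert torsors under vector bundles. Let $\Spc^\fet(\scr X)$ be its variant with transfers along finite étale morphisms. The stable motivic homotopy category $\SH(\scr X)$ arises from $\Spc(\scr X)_*$, locally on $\scr X$, by inverting the Thom spaces $T^V=V/(V\setminus 0)$ of all vector bundles. These are the definitions of \cite{Bac}, which extend those of Hoyois \cite{Hoy} and Khan--Ravi \cite{KR}. We write $T$ for the Thom space of the trivial line bundle.

Guillou and May \cite{GM} described genuine equivariant spectra for a finite group as spectral Mackey functors. Bachmann found a motivic counterpart \cite[Theorem 1.1]{Bac}: if a finite constant group $G$ acts on a scheme $X$ on which $|G|$ is invertible, then
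\[ \SH(X\sslash G)\wequi\Spc^\fet(X\sslash G)[T^{-1}]. \]
His proof rests on the Adams isomorphism of Gepner--Heller \cite{GH}. It applies to the tame DM-stacks which are locally of this form, and to the other tame DM-stacks under an additional ``Adams hypothesis'' \cite[Theorem 7.13]{Bac}. He asked which morphisms of stacks satisfy the relative version of the theorem, and singled out $B\mu_p\to\Spec\F_p$ \cite[Question 1.10]{Bac}.

We answer this question. Call a stack \emph{basic} if it is the quotient of a quasi-affine scheme by some $\GL_n$, and \emph{locally basic} if it has a quasi-affine Nisnevich cover by a basic stack. This class contains the scalloped stacks considered in \cite{Bac}, and it allows arbitrary affine stabilizers in all characteristics (Example \ref{ex:basic}). For a morphism $f:\scr X\to\scr Y$ and a geometric point $x$ of $\scr X$, the \emph{relative stabilizer} is the group scheme
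\[ N_x=\ker\bigl(\Aut(x)\to\Aut(f(x))\bigr). \]

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro-main}
Let $f:\scr X\to\scr Y$ be a morphism of locally basic stacks. The canonical symmetric monoidal functor
\[ \gamma_f:\Spc^\fet(\scr X)\otimes_{\Spc(\scr Y)}\SH(\scr Y)\to\SH(\scr X) \]
is an equivalence if and only if the identity component of every $N_x$ is unipotent.
\end{theorem}

The trivial group counts as unipotent, so that all DM morphisms satisfy the condition.

\begin{corollary}\label{cor:intro}
\begin{enumerate}
\item For every qcqs DM-stack $\scr X$ with separated diagonal we have $\Spc^\fet(\scr X)[T^{-1}]\wequi\SH(\scr X)$. This includes $X\sslash G$ for any finite group $G$ acting on any qcqs algebraic space $X$.
\item For an affine algebraic group $G$ over a field, $\Spc^\fet(BG)[T^{-1}]\to\SH(BG)$ is an equivalence if and only if $G^0$ is unipotent. Over $\F_p$ it is thus an equivalence for $\Z/p$ and $\alpha_p$, but not for $\mu_p$.
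\item If the relative stabilizers of $f$ are linearly reductive, then $\gamma_f$ is an equivalence if and only if $f$ is DM.
\end{enumerate}
\end{corollary}

\subsection{Related results}

\subsubsection{Transfers after full stabilization}
The following result is needed in order to define $\gamma_f$. It answers \cite[Question 1.9]{Bac} for locally basic stacks, with no condition on the stabilizers.

\begin{theorem}[see Theorem \ref{thm:transfers}]\label{thm:intro-transfers}
If $\scr X$ is locally basic, then $\SH(\scr X)\to\Spc^\fet(\scr X)\otimes_{\Spc(\scr X)}\SH(\scr X)$ is an equivalence.
\end{theorem}

We also show that $\SH(\scr X)$ is always generated by $T$-desuspensions of suspension spectra (Proposition \ref{prop:gens}). Hence $\gamma_f$ can only fail to be an equivalence by failing to be fully faithful.

\subsubsection{Individual Thom spaces}
We deduce Theorem \ref{thm:intro-main} from a finer statement, which applies to every morphism.

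\begin{theorem}[see Theorem \ref{thm:thom}]\label{thm:intro-thom}
Let $\scr X\to\scr Y$ be a morphism of locally basic stacks and $V$ a vector bundle on $\scr X$. Then $T^V$ is invertible in $\Spc^\fet(\scr X)\otimes_{\Spc(\scr Y)}\SH(\scr Y)$ if and only if, for every geometric point $x$, all connected diagonalizable subgroups of $N_x$ act trivially on $V_x$.
\end{theorem}

\subsubsection{The role of homotopy invariance}
For tame finite groups it makes no difference whether one contracts all vector bundle torsors, as in \cite{Hoy,Bac}, or only $\A^1$, as in \cite{HKO}. For wild groups it does, and we settle the second convention too. Denote the corresponding category with transfers by $\Spc^\fet_{\A^1}$.

\begin{proposition}[see Proposition \ref{prop:wild}]
Let a finite group $G$, with regular representation $\rho$, act on a qcqs scheme $X$. Then $T^\rho$ is invertible in $\Spc^\fet_{\A^1}(X\sslash G)[T^{-1}]$ if and only if the order of the stabilizer of each geometric point is invertible at that point.
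\end{proposition}

\subsection{Sketch of the proof}
We use neither the Adams isomorphism nor filtration by isotropy. Suppose first that $\scr X$ and $\scr Y$ are quotients of affine schemes by linearly reductive groups, and that $f$ is DM. Given Theorem \ref{thm:intro-transfers}, the task is to show that each $T^V$ is invertible in the source of $\gamma_f$. There are three steps.
\begin{enumerate}
\item In the presence of finite étale transfers, a finite morphism with separable residue field extensions satisfies the projection formula, even if it is ramified.
\item Invariant polynomials define such a morphism $\PP(V)\to\PP(f^*W)$, for a suitable vector bundle $W$ on $\scr Y$. Ambidexterity for $\PP(W)$ then implies that $\PP(V)$ is dualizable. Hence so is $T^V=\PP(V\oplus\scr O)/\PP(V)$.
\item A dualizable Thom space is invertible.
\end{enumerate}
For general stacks we use that invertibility can be tested on a vector bundle torsor. Suitable torsors remove the obstructions to linear reductivity.

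For the converse, let $H$ be a connected diagonalizable group. The inclusion of fixed points $A^H\to A$ then commutes with finite étale transfers. It defines a monoidal natural transformation, and such a transformation is invertible on dualizable objects. It is not invertible on a nontrivial representation sphere.

\subsection{Organization}
In \S\ref{sec:prelim} we fix conventions, state the results that we import, and show that our questions are local. In \S\ref{sec:transfers} we prove Theorem \ref{thm:intro-transfers}. In \S\ref{sec:projection} we establish localization and the projection formulas for spaces with transfers. In \S\ref{sec:invert} we use these to invert Thom spaces. In \S\ref{sec:main} we construct the obstructions and prove the main result.

\subsection{Earlier work}
The framework and the questions are those of \cite{Bac}. Our proof of Theorem \ref{thm:intro-transfers} begins like that of \cite[Lemma 7.11]{Bac}, but replaces the connectivity estimate there by an explicit null-homotopy. A general universal property of spans, of the kind that Bachmann anticipated for this statement, has since been proved by Cnossen--Lenz--Linskens \cite{CLL}; we do not use it.

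The main geometric inputs are Hoyois's gluing and ambidexterity theorems \cite{Hoy}, and a local structure theorem of Alper--Hall--Halpern-Leistner--Rydh \cite{AHHR}. Lemma \ref{lem:finite-exact} is a version for stacks of a well-known fact about schemes (see \cite[\S2]{BH}), and Proposition \ref{prop:loc} is an analog of the framed localization theorem \cite{HoyFr}. The topological counterpart of step (3) is due to Campion \cite{Cam}; see also \cite[Appendix B]{Cno}. The averaging argument in Lemma \ref{lem:Einfty} is that of Doi's total integrals \cite{Doi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions regarding stacks}
Stacks are algebraic and qcqs, and $B\GL_n$ is taken over $\Z$ unless another base is indicated. A \emph{cover} is a quasi-affine Nisnevich cover, i.e.\ a quasi-affine étale morphism through which all residual gerbes of the target lift. When no group is named, a \emph{torsor} is a torsor under a vector bundle. We identify a vector bundle $V$ with its sheaf of sections, and $\PP(V)$ is the bundle of lines in $V$. A morphism is \emph{DM} if its relative stabilizers are étale. A stack is \emph{cohomologically affine} if global sections of quasi-coherent sheaves are exact; any stack affine over it then has the same property.

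A stack is basic if and only if it has a quasi-affine morphism to some $B\GL_n$. By the Totaro--Gross theorem \cite{Gro}, it is equivalent to ask that the stabilizers be affine and that every quasi-coherent sheaf be a quotient of a sum of vector bundles.

\begin{example}\label{ex:basic}
The classifying stack of an affine algebraic group over a field is basic. Linearly scalloped stacks, and nicely scalloped stacks with affine diagonal, are locally basic (see \cite[\S3.4]{Bac}). So is every stack with quasi-finite and separated diagonal. Indeed by \cite[Theorem 4.1]{HR} it has a cover by a stack admitting a finite locally free surjection from an affine scheme, and such a stack is basic \cite{Gro}.
\end{example}

\begin{lemma}\label{lem:res}
Let $g:\scr X\to\scr Y$ be quasi-affine, with $\scr Y$ basic.
\begin{enumerate}
\item Every vector bundle on $\scr X$ is a quotient of $g^*W$ for some vector bundle $W$ on $\scr Y$.
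\item (Jouanolou's trick.) There is a torsor $\scr X'\to\scr X$ with $\scr X'$ affine over $\scr Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $g^*g_*\to\id$ is surjective. For (2), embed $\scr X$ as an open substack of a stack $\bar{\scr X}$ affine over $\scr Y$. Since $\bar{\scr X}$ is basic and $\scr X$ is quasi-compact, $\scr X$ is the non-vanishing locus of a section $s$ of a vector bundle $E$ on $\bar{\scr X}$. Take $\scr X'=\{\lambda\in E^\vee\mid\lambda(s)=1\}$.
\end{proof}

In this article a stack is \emph{quasi-fundamental} if it has the form $S\sslash G$, where $G$ is a linearly reductive affine group scheme over a noetherian affine scheme $B$, the stack $BG$ is basic, and $S$ is a quasi-affine $G$-scheme of finite type over $B$. It is \emph{fundamental} if $S$ can be taken affine. Quasi-fundamental stacks are stable under quasi-affine morphisms of finite type. They are also stable under projective bundles, because $\PP(V)=(V\setminus0)\sslash\Gm$.

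A fundamental stack $\scr X$ is cohomologically affine, and we use the following properties of its good moduli space \cite[\S4, \S9]{Alp}. The ring $\Gamma(\scr X,\scr O)$ is noetherian, and its maximal ideals correspond bijectively to the closed points of $\scr X$. Global sections of coherent sheaves are finite over this ring, and commute with base change along any homomorphism out of it.

An affine algebraic group over an algebraically closed field is \emph{nice} if its identity component is diagonalizable and its number of components is invertible. We need the following case of \cite[Theorem 1.9]{AHHR}.

\begin{theorem}\label{thm:AHHR}
A stack of finite type over $\Z_{(p)}$ with affine diagonal and nice geometric stabilizers has a cover by a fundamental stack.
\end{theorem}

\subsection{Motivic homotopy theory of stacks}
Let $\SmQA_{\scr X}$ be the category of smooth quasi-affine $\scr X$-stacks, and $\Cor^\fet(\scr X)$ the category of spans $Y\leftarrow Z\to A$ in it whose left leg is finite étale. There is an adjunction
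\[ F:\PSh_\Sigma(\SmQA_{\scr X})\rightleftarrows\PSh_\Sigma(\Cor^\fet(\scr X)):U. \]
Localizing at covering sieves and torsors, respectively at their images under $F$, gives $\Spc(\scr X)$ and $\Spc^\fet(\scr X)$. Nisnevich descent amounts to excision for Nisnevich squares, so both categories are compactly generated by the representable objects. We use the following facts from \cite{Bac}, which hold for all stacks.
\begin{enumerate}
\item[(B1)] $\Spc(\ph)$ and $\Spc^\fet(\ph)$ satisfy descent for covers. They turn cofiltered limits of stacks with affine transition maps into colimits in $\mathrm{Pr}^L$ \cite[Lemmas 2.14, 2.16, 6.1, 6.2]{Bac}.
\item[(B2)] For a presheaf $B$, the space $(UFB)(Y)$ classifies pairs $(Z,b)$ with $Z\to Y$ finite étale and $b\in B(Z)$. The functor $U$ preserves and detects motivic equivalences \cite[Remark 3.23, Lemma 3.26]{Bac}.
\item[(B3)] The categories with transfers are semiadditive \cite[Lemma 6.4]{Bac}. Hence colimits in $\PSh_\Sigma(\Cor^\fet(\scr X))$ are computed sectionwise in commutative monoids.
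\end{enumerate}

Colimits in $\PSh_\Sigma(\SmQA_{\scr X})$ are universal. So the base change of a torsor along any map of presheaves is a motivic equivalence, and we get the following criterion.
\begin{enumerate}
\item[$(*)$] A map of presheaves $P'\to P$ is a motivic equivalence if, for each $Y\to P$ with $Y\in\SmQA_{\scr X}$, there is a torsor $\tilde Y\to Y$ such that $P'\times_P\tilde Y\to\tilde Y$ is a motivic equivalence.
\end{enumerate}

Let $\Sph_{\scr X}$ be the set of Thom spaces of vector bundles on $\scr X$. By definition $\SH(\ph)$ is the sheaf associated with $\scr X\mapsto\Spc(\scr X)_*[\Sph_{\scr X}^{-1}]$ \cite[\S3.4]{Bac}. On quasi-fundamental stacks and their projective bundles these categories agree with those of Hoyois \cite[Remark 2.13]{Bac}, so the following results are available.

\begin{theorem}[{\cite[Theorem 4.18, Corollary 4.19, Theorem 6.9]{Hoy}}]\label{thm:hoyois}
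Let $\scr X$ be quasi-fundamental.
\begin{enumerate}
\item Let $i:\scr Z\to\scr X$ be a closed immersion with open complement $\scr U$. For $P\in\Spc(\scr X)$, the map $P\amalg_{P\times\scr U}\scr U\to i_*i^*P$ is an equivalence. The functor $i_*:\Spc(\scr Z)\to\Spc(\scr X)$ is fully faithful.
\item Let $\pi:\scr P\to\scr X$ be a projective bundle, with diagonal $\delta$ and projections $p_1,p_2:\scr P\times_{\scr X}\scr P\to\scr P$. Then $p_{2\sharp}\delta_*$ is an autoequivalence of $\SH(\scr P)$, and
\[ \pi^*\pi_\sharp\wequi p_{2\sharp}p_1^*\to p_{2\sharp}\delta_*\delta^*p_1^*\wequi p_{2\sharp}\delta_* \]
is adjoint to an equivalence $\pi_\sharp\wequi\pi_*p_{2\sharp}\delta_*$.
\end{enumerate}
\end{theorem}

\subsection{Scalar extension and locality}
Fix a stack $\scr Y$ and a stable presentably symmetric monoidal $\Spc(\scr Y)$-algebra $\scr A$. By a \emph{stable theory} we mean one of the two functors on $\scr Y$-stacks
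\[ \scr C(\scr X)=\Spc(\scr X)\otimes_{\Spc(\scr Y)}\scr A\qquad\text{or}\qquad\scr C(\scr X)=\Spc^\fet(\scr X)\otimes_{\Spc(\scr Y)}\scr A. \]
For $u$ smooth and quasi-affine, $u^*$ has a left adjoint $u_\sharp$ satisfying base change and the projection formula. This is clear on $\SmQA$ and on $\Cor^\fet$, and it persists under scalar extension. Stable theories also inherit (B1); see \cite[Appendix A]{Bac}.

Thom spaces are compact, and the cyclic permutation of $(T^V)^{\wedge3}$ is homotopic to the identity. Inverting a set of them is therefore a filtered colimit in $\mathrm{Pr}^L$ along the functors $T^V\wedge\ph$ \cite[\S6.1]{Hoy}. In particular, if $\scr A=\Spc(\scr Y)_*[\Sph_{\scr Y}^{-1}]$, then $\scr C(\scr X)$ is compactly generated by desuspensions of representable objects.

\begin{lemma}\label{lem:local}
Let $\scr C$ be a stable theory and $V$ a vector bundle on $\scr X$.
\begin{enumerate}
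\item If $u:\scr X'\to\scr X$ is a cover or a torsor and $u^*T^V$ is invertible, then $T^V\in\scr C(\scr X)$ is invertible.
\item Let $\scr A=\Spc(\scr Y)_*[\Sph_{\scr Y}^{-1}]$. If $T^V$ becomes invertible on a cofiltered limit of $\scr X$-stacks with affine transition maps, then it becomes invertible at some finite stage.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor $u^*$ is conservative, by descent or because $u_\sharp u^*\wequi\id$. It preserves internal mapping objects, by the projection formula for $u_\sharp$. So it detects whether $\underline{\Hom}(T^V,\1)\otimes T^V\to\1$ is an equivalence.

(2) The unit is compact, and hence so is every invertible object. Now use continuity on compact objects.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\scr X\to\scr Y$ be quasi-affine with $\scr Y$ basic. Then
\[ \Spc(\scr X)_*[\Sph_{\scr Y}^{-1}]\wequi\Spc(\scr X)_*[\Sph_{\scr X}^{-1}]\wequi\SH(\scr X). \]
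\end{lemma}
\begin{proof}
A vector bundle $V$ on $\scr X$ is a quotient of a bundle coming from $\scr Y$. On the torsor of splittings it is a summand, so $T^V$ is invertible in the first category by Lemma \ref{lem:local}. This gives the first equivalence. Since the first category satisfies descent in $\scr X$, sheafification does not change it.
\end{proof}

By descent from the basic case, $\SH$ has functors $u_\sharp$ for smooth quasi-affine morphisms of locally basic stacks. They satisfy base change and the projection formula, and commute with $\Sigma^\infty_+$.

\begin{lemma}\label{lem:etale}
Let $u:\scr X'\to\scr X$ be quasi-affine and étale, with $\scr X$ locally basic.
\begin{enumerate}
\item Let each of $\scr C,\scr C'$ be a stable theory or $\SH$, and let $c:\scr C\to\scr C'$ be a transformation commuting with $u_\sharp$. If $c_{\scr X}$ is an equivalence, then so is $c_{\scr X'}$.
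\item $\Spc(\scr X')\otimes_{\Spc(\scr X)}\SH(\scr X)\wequi\SH(\scr X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By adjunction, $c_{\scr X'}$ is an equivalence on spaces of maps into objects of the form $u^*E$. The diagonal of $u$ is open and closed, so by base change every object $A$ of either category is a retract of $u^*u_\sharp A$. Thus $c_{\scr X'}$ is fully faithful, and it is essentially surjective because its source is idempotent complete. Part (2) is a special case.
\end{proof}

For $\scr Y$ locally basic we put
\[ \scr D_{\scr Y}(\scr X)=\Spc^\fet(\scr X)\otimes_{\Spc(\scr Y)}\SH(\scr Y). \]
This is $\Spc^\fet(\scr X)[\Sph_{\scr Y}^{-1}]$ if $\scr Y$ is basic. By Lemmas \ref{lem:basic} and \ref{lem:etale}, for a quasi-affine morphism $\scr Y'\to\scr Y$ we have
\begin{equation}\label{eq:change}
\scr D_{\scr Y}\wequi\scr D_{\scr Y'}\ \text{ on $\scr Y'$-stacks, if $\scr Y$ is basic or $\scr Y'\to\scr Y$ is étale.}
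\end{equation}

Finally we record a device for induction on the rank. For a vector bundle $V$ on $\scr X$, let $u:\{(v,\lambda)\in V\times_{\scr X} V^\vee\mid\lambda(v)=1\}\to\scr X$ be the projection. Its source is a torsor over $V\setminus0$. So we have a cofiber sequence and a splitting
\begin{equation}\label{eq:sphere}
u_\sharp\1\to\1\xrightarrow{z}T^V,\qquad u^*V\wequi V'\oplus\scr O.
\end{equation}

\section{Transfers after full stabilization}\label{sec:transfers}

\subsection{Filtration by degree}
Let $\scr X$ be noetherian, and let $\scr S\subset\SmQA_{\scr X}$ consist of the connected objects. Then $\PSh_\Sigma(\SmQA_{\scr X})\wequi\PSh(\scr S)$. For a presheaf $B$ we write $R_n(B)\subset UFB$ for the pairs $(Z,b)$ in which $Z$ has degree $n$.

Now let $B$ be a presheaf of pointed sets on $\scr S$. Let $Q(B)$ be the pointed presheaf underlying the cofiber of $F(*)\to F(B)$. For a second such presheaf $C$ there is an \emph{assembly map} $C\wedge Q(B)\to Q(C\wedge B)$. Given $Y\in\scr S$ and a finite étale surjection $p:Z\to Y$, define a presheaf of pointed sets on $\scr S_{/Y}$ by
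\[ \bar N_p(B)(Y')=\bigwedge_{Z'\in\pi_0(Z\times_YY')}B(Z'). \]
Put $N_p(B)=y_!\bar N_p(B)$, where $y_!$ is the pointed left Kan extension along $\scr S_{/Y}\to\scr S$. We have $\bar N_p(C\wedge B)=\bar N_p(C)\wedge\bar N_p(B)$, so the diagonal $C|_{\scr S_{/Y}}\to\bar N_p(C)$ induces assembly maps for $N_p$.

\begin{lemma}\label{lem:filtration}
There is an exhaustive filtration $B=Q_1(B)\subset Q_2(B)\subset\dots\subset Q(B)$ with
\[ Q_n(B)/Q_{n-1}(B)\wequi\colim_{p}N_p(B)\qquad(n\ge2). \]
The colimit runs over the category $\scr S_{/R_n(*)}$ of finite étale morphisms $p:Z\to Y$ of degree $n$. The filtration and the equivalences are compatible with the assembly maps.
\end{lemma}
\begin{proof}
The commutative monoid $(UFB)(Y)$ is the direct sum of $(UF{*})(Y)$ and the groupoid of those $(Z,b)$ for which $b$ differs from the base point on every component of $Z$. By (B3) this last groupoid is $Q(B)(Y)$, and $UFB\to Q(B)$ deletes the components on which $b$ is trivial. Pullback does not increase the degree, so the pairs of degree $\le n$ form a subpresheaf $Q_n(B)$. Clearly $Q_1(B)=B$.

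Let $R_n'(B)\subset R_n(B)$ consist of the pairs for which $b$ is trivial on at least one component. The map $R_n(B)\to Q_n(B)$ sends $R'_n(B)$ into $Q_{n-1}(B)$, and sectionwise it identifies the complements. Hence $Q_n(B)/Q_{n-1}(B)\wequi R_n(B)/R_n'(B)$. Both $R_n(B)$ and $R_n'(B)$ lie over $R_n(*)$, so they are the colimits of their pullbacks along the maps $Y\to R_n(*)$. For the map classifying $p$, the quotient of the two pullbacks is $N_p(B)$.

In all these quotients the inclusion of the base point is a monomorphism, so null-homotopies are unique when they exist. The assembly maps on them are therefore determined by the maps
\[ C\times R_n(B)\to R_n(C\wedge B),\qquad(c,(Z,b))\mapsto(Z,c|_Z\wedge b). \]
These lie over $R_n(*)$ and induce the assembly maps of $N_p$.
\end{proof}

\begin{lemma}\label{lem:null}
Suppose that $\scr X$ is quasi-affine over $B\GL_m$, and let $p:Z\to Y$ have degree $n\ge2$. There is a vector bundle $V$ on $B\GL_m$ such that, for all $B$, the map $T^V\wedge N_p(B)\to N_p(T^V\wedge B)$ is null in $\Spc(\scr X)_*$.
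\end{lemma}
\begin{proof}
By Lemma \ref{lem:res} choose $V$ with a surjection $V_Y^\vee\to p_*\scr O_Z/\scr O_Y$. Put $E=p_*p^*V_Y$. As $n\ge2$, the surjection is a nowhere vanishing section of $E/V_Y=V_Y\otimes(p_*\scr O_Z/\scr O_Y)$. Replacing $Y$ by a torsor changes $N_p$ only by a natural motivic equivalence. So we may assume that the section lifts to a section $s$ of $E$.

We have $\bar N_p(T^V)=E/E^\circ$, where $E^\circ\subset E\setminus0$ is the sieve of those sections of $V$ over $Z$ which vanish nowhere on at least one component. This sieve is covering. Indeed, consider the stack over $E\setminus0$ classifying clopen substacks of $Z$ which are fiberwise nonempty and on which the tautological section vanishes nowhere. It is open in a finite étale stack, and it belongs to the sieve. Over a residual gerbe of $E\setminus 0$ the stack $Z$ is reduced and topologically discrete, so the non-vanishing locus of the tautological section provides a lift.

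The functor $y_!(\ph\wedge\bar N_p(B))$ preserves Nisnevich equivalences and $\A^1$-homotopies. It thus suffices to show that the map $V_Y/(V_Y\setminus0)\to E/(E\setminus0)$ is $\A^1$-homotopic to the constant map. Such a homotopy is $(t,v)\mapsto v+ts$, since $v+ts$ vanishes only where $t=0$ and $v=0$.
\end{proof}

\subsection{The comparison}

\begin{theorem}\label{thm:transfers}
For $\scr X$ locally basic, the functor $\alpha:\SH(\scr X)\to\scr D_{\scr X}(\scr X)$ is an equivalence.
\end{theorem}
\begin{proof}
By descent and \eqref{eq:change} we may assume that $\scr X$ is quasi-affine over $B\GL_m$. By Lemma \ref{lem:basic}, both sides are then obtained by inverting the Thom spaces of representations of $\GL_m$. The stack $\scr X$ is a cofiltered limit, with affine transition maps, of quasi-affine $B\GL_m$-stacks of finite type \cite[Theorem D]{Ryd15}. By continuity we may thus assume that $\scr X$ is noetherian.

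Choose a sequence $V_1,V_2,\dots$ in which each of the countably many vector bundles on $B\GL_m$ occurs infinitely often. Put $S_i=T^{V_i}\wedge\dots\wedge T^{V_1}$, a presheaf of pointed sets. Source and target of $\alpha$ are the categories of spectra with respect to this sequence, in $\Spc(\scr X)_*$ and $\Spc^\fet(\scr X)$ respectively.

Since $\alpha$ sends a family of compact generators to such a family, its right adjoint $\beta$ is conservative and preserves colimits. It also commutes with twists by invertible objects. So it is enough to show that the unit $\Sigma^\infty B\to\beta\alpha\Sigma^\infty B$ is an equivalence for $B=A_+$, $A\in\SmQA_{\scr X}$. Forgetting transfers commutes with filtered colimits and with the $T^V$-loop functors, and hence with spectrification. Together with (B2) this gives
\[ \beta\alpha\Sigma^\infty B\wequi\colim_i S_i^{-1}\wedge\Sigma^\infty Q(S_i\wedge B), \]
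where the transition maps are the assembly maps. The unit is induced by $Q_1\subset Q$. By Lemma \ref{lem:filtration}, its cofiber is built by extensions and colimits from the spectra
\[ \colim_i S_i^{-1}\wedge\Sigma^\infty N_p(S_i\wedge B),\qquad\deg p\ge2. \]
Each of these is zero, because infinitely many of its transition maps are null by Lemma \ref{lem:null}.
\end{proof}

For a morphism $f:\scr X\to\scr Y$ of locally basic stacks we can now define
\[ \gamma_f:\scr D_{\scr Y}(\scr X)\to\scr D_{\scr X}(\scr X)\wequi\SH(\scr X). \]
Its image always generates the target, by the following extension of the first part of \cite[Proposition 7.4]{Bac}.

\begin{proposition}\label{prop:gens}
For $\scr X$ locally basic, $\SH(\scr X)$ is generated as a localizing subcategory by the objects $T^{-n}\wedge\Sigma^\infty_+A$ with $A\in\SmQA_{\scr X}$ and $n\ge0$.
\end{proposition}
\begin{proof}
The subcategories $\scr L(\scr X)$ so generated are stable under tensor products and the functors $u_\sharp$. By descent we may therefore assume that $\scr X$ is basic. It then suffices to show that $(T^V)^{-1}\in\scr L(\scr X)$ for $V$ of constant rank. By \eqref{eq:sphere} there is a cofiber sequence $u_\sharp(T^{-1}\wedge(T^{V'})^{-1})\to(T^V)^{-1}\to\1$, and we conclude by induction on the rank.
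\end{proof}

\section{Projection formulas}\label{sec:projection}
In this section $\scr X$ is quasi-fundamental. We write $\scr D(\scr X)$ for the category of $S^1$-spectra in $\Spc^\fet(\scr X)$. We say that a morphism $g$ \emph{satisfies the projection formula} in a stable theory if $g_*$ preserves colimits and all the maps
\[ g_*(A)\otimes E\to g_*(A\otimes g^*E) \]
are equivalences. This property is stable under composition. It says that $g^*\dashv g_*$ is an adjunction of module categories, so it passes from $\scr D$ to each scalar extension $\scr D_{\scr Y}$.

\subsection{Finite pushforward}

\begin{lemma}\label{lem:finite-exact}
Let $\phi:\scr X'\to\scr X$ be finite. Then $\phi_*$ preserves motivic equivalences of $\Sigma$-presheaves, with or without transfers.
\end{lemma}
\begin{proof}
By (B2) we may ignore transfers. Since $\phi_*$ preserves sifted colimits, by \cite[Lemma 2.10]{BH} it suffices to treat the maps $R\to A$ where $A\in\SmQA_{\scr X'}$ and $R$ is either a torsor or the sieve generated by a cover. We apply $(*)$ to $\phi_*R\to\phi_*A$. A map $Y\to\phi_*A$ is a map $Y'\to A$, where $Y'=Y\times_{\scr X}\scr X'$. By Lemma \ref{lem:res}(2) we may assume that $Y$, and hence $Y'$, is fundamental. Let $P$ be the pullback of $\phi_*R$ to $Y$. It sends $Y_1\to Y$ to the set of lifts of $Y_1\times_YY'\to A$ to $R$.

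If $R$ is a torsor, then it is trivial over the cohomologically affine stack $Y'$. Scalar multiplication then gives an $\A^1$-deformation retraction of $P$ onto $Y$.

In the other case $P$ is a sieve on $Y$, and we show that it is covering. Let $W\to Y'$ be the induced cover. It is enough to find a section of $W\to Y'$ after base change to the henselization of $\Gamma(Y,\scr O)$ at an arbitrary prime, since such sections spread out to a Nisnevich cover of $\Spec\Gamma(Y,\scr O)$. So assume that $\Gamma(Y,\scr O)$ is henselian local. The ring of functions of a stack finite over $Y$ is then a finite product of local rings. Hence such a stack is a finite disjoint union of stacks with one closed point each, and we may assume that $Y'$ has a single closed point $y$.

Choose $w\in W$ over $y$ with the same residual gerbe. By Zariski's main theorem \cite[Théorème 16.5]{LMB}, $W$ is open in a stack $\bar W$ finite over $Y'$. The points of $\bar W$ over $y$ are closed. So the component of $\bar W$ containing $w$ has no other point over $y$, and it lies in $W$ because its only closed point does. This component is finite étale of degree one over $Y'$, which gives the section.
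\end{proof}

Thus $\phi_*:\Spc^\fet(\scr X')\to\Spc^\fet(\scr X)$ can be computed on presheaves. It preserves sifted colimits and finite products, and so all colimits by (B3). Consequently $\phi_*:\scr D(\scr X')\to\scr D(\scr X)$ preserves colimits and commutes with the formation of $S^1$-suspension spectra.

Let $j:\scr U\to\scr X$ be an open immersion. For a presheaf with transfers $M$ and a connected $Y\in\SmQA_{\scr X}$ we have
\begin{equation}\label{eq:jsharp}
(j_\sharp j^*M)(Y)=\begin{cases}M(Y)&\text{if $Y$ lies over $\scr U$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For representable $M$ this holds because a nonempty finite étale $Y$-stack surjects onto $Y$. The general case follows by taking sifted colimits.

\begin{lemma}\label{lem:support}
Let $\phi:\scr X'\to\scr X$ be finite, and let $j'$ be the pullback of $j$ to $\scr X'$. In $\scr D$, the functor $\phi_*j'_\sharp$ takes values in the essential image of $j_\sharp$.
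\end{lemma}
\begin{proof}
It suffices to show that $j_\sharp j^*M\to M$ is a motivic equivalence for $M=\phi_*FA$, where $A\in\SmQA_{\scr X'}$ lies over $\scr U$. By \eqref{eq:jsharp} this map is a monomorphism, since the empty span has no automorphisms. A section of $M$ over $Y$ is a span $Y\times_{\scr X}\scr X'\leftarrow Z\to A$. The image $I$ of $Z$ in $Y$ is closed and lies over $\scr U$. On both members of the open covering $\{Y_{\scr U},Y\setminus I\}$ the section belongs to $j_\sharp j^*M$. So the map is a Zariski local equivalence, and we conclude by (B2).
\end{proof}

\subsection{Localization}

\begin{lemma}\label{lem:UF}
Let $i:\scr Z\to\scr X$ be a closed immersion and $A\in\SmQA_{\scr X}$. Then $i^*UFA\to UFi^*A$ is an equivalence of presheaves.
\end{lemma}
\begin{proof}
We treat each summand $R_n(A)$ separately. For a vector bundle $V$ on $\scr X$, let $H_V$ classify a pair $(Z,b)\in R_n(A)(Y)$ together with a closed immersion $Z\to V_Y$ over $Y$. Then
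\[ H_{V_0}\times_{R_n(A)}\dots\times_{R_n(A)}H_{V_r}=\bigl(A^n\times\Conf_n(V_0)\times\dots\times\Conf_n(V_r)\bigr)/\Sigma_n, \]
where products are over $\scr X$ and $\Conf_n$ denotes $n$-tuples of distinct points. The action is free, so the quotient lies in $\SmQA_{\scr X}$, and its formation commutes with base change.

By Lemma \ref{lem:res}(1) the algebra of functions of any finite étale $Z\to Y$ is, as a module, a quotient of some $V_Y^\vee$. So $\coprod_VH_V\to R_n(A)$ is an effective epimorphism. The same lemma applies to $Y\in\SmQA_{\scr Z}$, so $\coprod_Vi^*H_V\to R_n(i^*A)$ is one as well. The functor $i^*$ carries the first Čech nerve to the second, and the result follows by taking colimits.
\end{proof}

\begin{proposition}\label{prop:loc}
Let $i:\scr Z\to\scr X$ be a closed immersion with open complement $j:\scr U\to\scr X$. In $\scr D$, the sequence $j_\sharp j^*\to\id\to i_*i^*$ is a cofiber sequence, $i_*$ is fully faithful, and $i$ satisfies the projection formula. If $i$ is surjective, then $i_*$ is an equivalence.
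\end{proposition}
\begin{proof}
The three functors preserve colimits, so we may check the first claim on $FA$ for $A\in\SmQA_{\scr X}$. Put $P=UFA$. By \eqref{eq:jsharp} and (B3), the presheaf underlying the cofiber of $j_\sharp j^*FA\to FA$ is $P\amalg_{P\times\scr U}\scr U$. By Lemma \ref{lem:UF}, the presheaf underlying $i_*i^*FA$ is $i_*i^*P$. The map between them is a motivic equivalence by Theorem \ref{thm:hoyois}(1) and Lemma \ref{lem:finite-exact}. Now apply (B2).

Since $j^*i_*=0$, the cofiber sequence shows that $i_*\to i_*i^*i_*$ is an equivalence. The functor $i_*$ is conservative on $\scr D$, because it commutes with $U$ and with infinite loop spaces and is conservative on $\Spc$. Hence $i^*i_*\wequi\id$. The projection formula can be checked after applying the jointly conservative functors $i^*$ and $j^*$, where it is clear. The last claim is the case $\scr U=\emptyset$.
\end{proof}

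\subsection{Residually separable morphisms}
Call a finite morphism $\scr X'\to\scr X$ \emph{residually separable} if, for every field $k$ and every $k$-point of $\scr X$, the residue fields of the fiber are separable over $k$. It suffices to check this for separably closed $k$.

\begin{theorem}\label{thm:finite}
A residually separable finite morphism $\phi:\scr X'\to\scr X$ satisfies the projection formula in $\scr D$.
\end{theorem}
\begin{proof}
Suppose first that $\phi$ is étale. A morphism $Z\to Y\times_{\scr X}\scr X'$ is then finite étale if and only if $Z\to Y$ is. Hence $\phi_*FA\wequi F\phi_\sharp A$ for $A\in\SmQA_{\scr X'}$, the counit being the span $A\times_{\scr X}\scr X'\leftarrow A=A$. These counits are compatible with products. So on generators the projection map is the isomorphism $A\times_{\scr X}E\wequi A\times_{\scr X'}\phi^*E$, and we are done in this case.

In general we use noetherian induction on $|\scr X|$, which we may assume nonempty. The morphism $\scr X'_\red\to\scr X_\red$ is étale over a nonempty open subset. Indeed its non-étale locus has closed image, and its fibers over the generic points of a smooth atlas are reduced with separable residue fields. Let $j:\scr U\to\scr X$ be the corresponding open substack, $i:\scr Z\to\scr X$ a closed complement, and $j',i'$ their pullbacks to $\scr X'$. The projection formula holds for $\phi_{\scr U}$ by the étale case and the last claim of Proposition \ref{prop:loc}. It holds for $\phi_{\scr Z}$ by induction.

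By localization on $\scr X'$, it is enough to consider $\phi_*(A)\otimes E\to\phi_*(A\otimes\phi^*E)$ for $A=i'_*A'$ and for $A=j'_\sharp A'$. In the first case the map is an equivalence because $i'$ and $\phi i'=i\phi_{\scr Z}$ both satisfy the projection formula. In the second case $i^*$ annihilates source and target, by Lemma \ref{lem:support}. By smooth base change, $j^*$ turns the map into a projection map for $\phi_{\scr U}$. So it is again an equivalence.
\end{proof}

\subsection{Projective bundles}
Let $\pi:\scr P\to\scr X$ be a projective bundle. The complements to the tautological line form a torsor $t:J\to\scr P$ with $J$ affine over $\scr X$. In any stable theory $t^*$ is fully faithful, so $\pi_\sharp:=(\pi t)_\sharp t^*$ is left adjoint to $\pi^*$. This formula shows that $\pi_\sharp$ is a module functor, and is compatible with base change, scalar extension and adding transfers.

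\begin{proposition}\label{prop:proj}
Let $f:\scr X\to\scr Y$ be a morphism of quasi-fundamental stacks and $W$ a vector bundle on $\scr Y$. Then $\pi:\PP(f^*W)\to\scr X$ satisfies the projection formula in $\scr D_{\scr Y}$.
\end{proposition}
\begin{proof}
We use the notation of Theorem \ref{thm:hoyois}(2), both over $\scr Y$ and over $\scr X$. Let $j$ be the complement of the diagonal $\delta$, and let $c:\1\to K$ be the cofiber of $j_\sharp\1\to\1$. By localization, $c\otimes M$ is the unit $M\to\delta_*\delta^*M$. This holds in $\SH$ by Theorem \ref{thm:hoyois}(1), and in $\scr D_{\scr Y}$ by Proposition \ref{prop:loc}. In particular $K\otimes p_1^*A\wequi\delta_*A\wequi K\otimes p_2^*A$.

By Theorem \ref{thm:hoyois}(2) there is $L\in\SH(\PP(W))$ with $p_{2\sharp}\delta_*L\wequi\1$. By the same theorem, the map $\eta:\1\to\pi_*\1\wequi\pi_\sharp L$ makes
\[ \theta:\1\xrightarrow{\pi^*\eta}\pi^*\pi_\sharp L\wequi p_{2\sharp}p_1^*L\xrightarrow{c}p_{2\sharp}(K\otimes p_1^*L) \]
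an equivalence. Let $\scr Y'$ be one of $\scr Y$, $\PP(W)$ and $\PP(W)\times_{\scr Y}\PP(W)$. A torsor over $\scr Y'$ is affine over $\scr Y$, so $\SH(\scr Y')\wequi\Spc(\scr Y')_*[\Sph_{\scr Y}^{-1}]$ by Lemmas \ref{lem:local} and \ref{lem:basic}. We thus have symmetric monoidal functors $\SH(\scr Y')\to\scr D_{\scr Y}(\scr X\times_{\scr Y}\scr Y')$ commuting with pullbacks and $\sharp$-pushforwards. They carry $L$, $\eta$ and the equivalence $\theta$ to $\scr D_{\scr Y}$, where we work from now on.

Put $R=\pi_\sharp(L\otimes\ph)$. Define $\eta_E=\eta\otimes E:E\to R\pi^*E$, and define $\epsilon_A$ as the composite
\[ \pi^*RA\wequi p_{2\sharp}p_1^*(L\otimes A)\xrightarrow{c}p_{2\sharp}(K\otimes p_1^*L\otimes p_1^*A)\wequi p_{2\sharp}(K\otimes p_1^*L)\otimes A\xrightarrow{\theta^{-1}}A. \]
The composite $\epsilon_{\pi^*E}\circ\pi^*\eta_E$ is $\theta\otimes\pi^*E$ followed by an equivalence. For the other triangle, use $\pi p_1=\pi p_2$ to write
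\[ R\pi^*RA\wequi(\pi p_2)_\sharp\bigl(p_2^*L\otimes p_1^*(L\otimes A)\bigr)\wequi\pi_\sharp\bigl(p_{1\sharp}p_2^*L\otimes L\otimes A\bigr). \]
Here $\eta_{RA}$ becomes $\pi_\sharp(\pi^*\eta\otimes L\otimes A)$. So $R\epsilon_A\circ\eta_{RA}$ is $\pi_\sharp(\theta'\otimes L\otimes A)$ followed by an equivalence, where $\theta'$ is $\theta$ with $p_1$ and $p_2$ interchanged.

Both triangle composites are therefore equivalences. It follows that $\epsilon$ induces equivalences $\Map(E,RA)\wequi\Map(\pi^*E,A)$, that is, $R\wequi\pi_*$. Since $R$ and $\epsilon$ are $\scr D_{\scr Y}(\scr X)$-linear, the projection formula holds.
\end{proof}

\section{Inverting Thom spaces}\label{sec:invert}

\subsection{DM morphisms of quasi-fundamental stacks}

\begin{lemma}\label{lem:dual}
If $T^V$ is dualizable in $\scr D_{\scr Y}(\scr X)$, then it is invertible.
\end{lemma}
\begin{proof}
We may assume that $V$ has constant rank, and use induction on the rank and the notation of \eqref{eq:sphere}. The object $T^{V'}\wequi T^{-1}\otimes u^*T^V$ is dualizable, so $u^*T^V$ is invertible. Let $C$ be the cofiber of $\mathrm{ev}:(T^V)^\vee\otimes T^V\to\1$. Then $u^*C=0$. The object $u_\sharp\1$ is dualizable, and
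\[ u_\sharp\1\otimes C\wequi u_\sharp u^*C=0,\qquad(u_\sharp\1)^\vee\otimes C\wequi u_*u^*C=0. \]
So $z\otimes C$ and $z^\vee\otimes C$ are equivalences. Since $\mathrm{ev}\circ(\id\otimes z)=z^\vee$, so is $\mathrm{ev}\otimes C$, and thus $C\otimes C=0$. Being dualizable, $C$ is a retract of $C\otimes C^\vee\otimes C=0$.
\end{proof}

\begin{lemma}\label{lem:invariants}
Let $f:\scr X\to\scr Y$ be DM, with $\scr X$ fundamental and $\scr Y$ basic. For each vector bundle $V$ on $\scr X$ there are a vector bundle $W$ on $\scr Y$ and a residually separable finite $\scr X$-morphism $\PP(V)\to\PP(f^*W)$.
\end{lemma}
\begin{proof}
We may assume that $\scr Y=B\GL_n$. Let $\scr T\to\scr X$ be the $\GL_n$-torsor classified by $f$. It is a fundamental stack, say $\scr T=S\sslash G$ over $B$, and its stabilizers are finite étale. The graded ring $R=\Gamma(\scr T,\Sym V^\vee)$ is noetherian, being the ring of functions of a fundamental stack. Choose $d\ge1$ such that $\bigoplus_mR_{dm}$ is generated over $R_0$ by the finite $R_0$-module $R_d$.

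As a representation of $\GL_n$, $R_d$ is the sheaf $f_*\Sym^dV^\vee$. So there are a vector bundle $W$ on $B\GL_n$ and an equivariant map $W^\vee\to R_d$ whose image generates $R_d$ over $R_0$. It corresponds to a map
\[ \sigma:f^*W^\vee\to\Sym^dV^\vee. \]

Let $k$ be separably closed and $x\in\scr X(k)$. Lift $x$ to $\scr T(k)$, and let $N$ be the stabilizer of the lift, a finite constant group. All geometric orbits of $G$ on $S\times_B\Spec k$ have the same dimension, so they are closed. Hence $BN\to\scr T\times_B\Spec k$ is a closed immersion into a cohomologically affine stack. It follows that $|N|$ is invertible in $k$, and that the image of $R$ spans $(\Sym V_x^\vee)^N$. So the image of $\sigma_x$ is $(\Sym^dV_x^\vee)^N$, and it generates the $d$-th Veronese subring of the ring of invariants.

Consequently $\sigma$ has no base points. It defines a morphism $\phi:\PP(V)\to\PP(f^*W)$ whose fiber at $x$ is the composite
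\[ \PP(V_x)\to\PP(V_x)/N\hookrightarrow\PP(W_{f(x)}) \]
of the quotient map and a closed immersion. Thus $\phi$ is proper and quasi-finite, hence finite. Let $\Spec C$ be the fiber of the quotient map over a $k$-point. Since $|N|$ is invertible we have $C^N=k$, and so $(C_\red)^N=k$. By Artin's lemma the residue fields of $C$ are Galois over $k$. So $\phi$ is residually separable.
\end{proof}

\begin{proposition}\label{prop:core}
Let $\scr X\to\scr Y$ be a DM morphism of quasi-fundamental stacks. Then all Thom spaces are invertible in $\scr D_{\scr Y}(\scr X)$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:res}(2) and \ref{lem:local} we may assume that $\scr X$ is fundamental. By Lemma \ref{lem:invariants}, Theorem \ref{thm:finite} and Proposition \ref{prop:proj}, every projective bundle $q:\PP(V)\to\scr X$ satisfies the projection formula in $\scr D_{\scr Y}$. The map $\underline{\Hom}(q_\sharp\1,\1)\otimes E\to\underline{\Hom}(q_\sharp\1,E)$ is the projection map $q_*\1\otimes E\to q_*q^*E$. So $q_\sharp\1$ is dualizable. Hence $T^V\wequi\PP(V\oplus\scr O)/\PP(V)$ is dualizable, and Lemma \ref{lem:dual} applies.
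\end{proof}

\subsection{Removing linear reductivity}
Fix $n$. Write the regular representation $\scr O(\GL_n)$ over $\Z$ as the union of subrepresentations $M_1\subset M_2\subset\cdots$ of finite rank containing $1$. Put
\[ E_i=\{\lambda\in M_i^\vee\mid\lambda(1)=1\},\qquad E_\infty=\lim_iE_i,\qquad\scr E_i=E_i\sslash\GL_n\quad(i\le\infty). \]
For finite $i$, the morphism $\scr E_i\to B\GL_n$ is a torsor.

\begin{lemma}\label{lem:Einfty}
The stack $\scr E_\infty$ is cohomologically affine.
\end{lemma}
\begin{proof}
There is a tautological equivariant linear map $\scr O(\GL_n)\to\scr O(E_\infty)$ sending $1$ to $1$. For an equivariant $\scr O(E_\infty)$-module $M$, the composite
\[ M\to\scr O(\GL_n)\otimes M\to\scr O(E_\infty)\otimes M\to M \]
is thus the identity. So $M\mapsto M^{\GL_n}$ is a retract of the exact functor $M\mapsto(\scr O(\GL_n)\otimes M)^{\GL_n}\wequi M$.
\end{proof}

\begin{lemma}\label{lem:nice}
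Let $p$ be a prime. For large $i$, the stack $\scr E_i\otimes\Z_{(p)}$ has a cover by a fundamental stack.
\end{lemma}
\begin{proof}
Consider subgroups $H\subset\GL_n$ isomorphic to $\alpha_p$ or $\Z/p$, over an algebraically closed field $k$ of characteristic $p$. By the Jordan normal form, each is conjugate to one of a finite list of subgroups defined over $\F_p$. No such $H$ fixes a $k$-point of $E_\infty$. Indeed $\GL_n/H$ is affine, so a fixed point would give an affine morphism $BH\to\scr E_\infty$, and $H$ would be linearly reductive by Lemma \ref{lem:Einfty}. The affine schemes $(E_i\otimes\F_p)^H$ thus have empty limit, and so are empty for large $i$. Fix $i$ for which this holds for all $H$ in the list.

Let $G$ be the stabilizer of a geometric point of $E_i$ of characteristic $p$. It contains no $\alpha_p$, so $G^0$ is diagonalizable \cite[IV, \S3, 3.7]{DG}. It contains no $\Z/p$, so it has no nontrivial unipotent points. By the Jordan decomposition, $\pi_0G$ has no element of order $p$. Thus $G$ is nice.

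Let $C\subset E_i\otimes\Z_{(p)}$ be the set of points whose geometric stabilizer has a nonzero nilpotent matrix in its Lie algebra. It is invariant, and it is closed because the projectivized nilpotent cone is proper. It misses the fiber of characteristic $p$, since the Lie algebra of a diagonalizable subgroup consists of diagonalizable matrices. At a point of characteristic zero outside $C$, the identity component of the stabilizer has no nontrivial unipotent elements, so it is a torus. The complement of $C$ therefore defines an open substack with nice stabilizers, to which Theorem \ref{thm:AHHR} applies. Together with the fundamental open substack $\scr E_i\otimes\Q$, it covers $\scr E_i\otimes\Z_{(p)}$.
\end{proof}

\begin{proposition}\label{prop:DM}
Let $\scr X$ be basic and of finite type over $\Z$, and let $\scr X\to\scr Y=B\GL_n$ be DM. Then all Thom spaces are invertible in $\scr D_{\scr Y}(\scr X)$.
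\end{proposition}
\begin{proof}
By Lemma \ref{lem:local} it suffices to prove invertibility over $\scr X\otimes\Z_{(p)}$ for every prime $p$. Choose a quasi-affine morphism $\scr X\to B\GL_m$. Lemma \ref{lem:nice} provides fundamental stacks $\scr W_m\to B\GL_{m,\Z_{(p)}}$ and $\scr W_n\to B\GL_{n,\Z_{(p)}}$, each a cover of a torsor. Let $\scr X'$ be the pullback of $\scr X\otimes\Z_{(p)}$ along both. It is quasi-affine of finite type over $\scr W_m$, so it is quasi-fundamental, and $\scr X'\to\scr W_n$ is DM. By Proposition \ref{prop:core} and \eqref{eq:change}, Thom spaces are invertible in $\scr D_{\scr W_n}(\scr X')\wequi\scr D_{\scr Y}(\scr X')$. Now apply Lemma \ref{lem:local}(1).
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:sufficient}
Let $\scr X\to\scr Y$ be a morphism of locally basic stacks and $V$ a vector bundle on $\scr X$. Suppose that for each geometric point $x$, all connected diagonalizable subgroups of $N_x$ act trivially on $V_x$. Then $T^V$ is invertible in $\scr D_{\scr Y}(\scr X)$.
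\end{proposition}
\begin{proof}
The hypothesis passes to stacks representable over $\scr X$. By Lemmas \ref{lem:res} and \ref{lem:local} and by \eqref{eq:change}, we may assume that $\scr Y=B\GL_n$, that $V$ has constant rank $r$, and that $\scr X$ is affine over some $B\GL_m$. Using both parts of Lemma \ref{lem:local}, we may replace $\scr X$ by its pullback along $\scr E_\infty\to B\GL_m$. So we may assume that $\scr X$ is cohomologically affine. Every point of $\scr X$ specializes to a closed point. It therefore suffices to prove invertibility on a quasi-compact open neighborhood of a given closed point.

The residual gerbe $\scr G$ of this point is a closed substack of $\scr X$ \cite[Theorem B.2]{Ryd11}. Let $\kappa$ be its residue field, and $x$ a point of $\scr G$ over an algebraic closure $k$ of $\kappa$. Then $\scr G_k=BG$ is cohomologically affine. So $G$, its normal subgroup $N=N_x$ and the quotient $G/N\subset\GL_{n,k}$ are linearly reductive. In positive characteristic $N^0$ is diagonalizable, by Nagata's theorem \cite[IV, \S3, 3.6]{DG}. In characteristic zero it is generated by its tori. In both cases $N^0$ acts trivially on $V_x$, and $N$ acts through a finite constant group $\Gamma\subset\GL(V_x)$.

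Put $\scr F=\bigoplus_{d\le D}\Sym^dV^\vee$, with $D$ so large that $\scr F_x^\Gamma$ generates the ring $k[V_x]^\Gamma$. As $G/N$ is linearly reductive, $B(G/N)\to B\GL_n$ is affine. By Lemma \ref{lem:res}(1) there are a vector bundle $W$ on $B\GL_n$ and a $G$-equivariant map $W_x\to\scr F_x$ with image $\scr F_x^\Gamma$. We have
\[ \Hom_G(W_x,\scr F_x)=\Hom_{\scr G}(W,\scr F)\otimes_\kappa k, \]
and every map over $\scr G$ extends to $\scr X$ by cohomological affineness. After replacing $W$ by a sum of copies of itself, we therefore find $s:W_{\scr X}\to\scr F$ such that $s_x$ has image $\scr F_x^\Gamma$.

Let $\scr H$ be the total space of the vector bundle $\underline{\Hom}(W,\scr F)$ on $B\GL_r\times B\GL_n$, where $\scr F$ is now formed from the universal bundle of rank $r$. The pair $(V,s)$ defines a morphism $\scr X\to\scr H$ over $B\GL_n$. The relative stabilizer of $\scr H\to B\GL_n$ at the image of $x$ is the subgroup scheme of $\GL(V_x)$ fixing $k[V_x]^\Gamma$ pointwise. Its Lie algebra consists of derivations of $k[V_x]$ that kill $k[V_x]^\Gamma$. This Lie algebra is zero, because $k(V_x)/k(V_x)^\Gamma$ is finite and separable.

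The locus $\scr H^\circ\subset\scr H$ where the Lie algebra of the relative stabilizer vanishes is open. It is basic, of finite type over $\Z$, and DM over $B\GL_n$. By Proposition \ref{prop:DM}, the Thom space of the universal bundle of rank $r$ is invertible in $\scr D_{\scr Y}(\scr H^\circ)$. So $T^V$ is invertible on the preimage of $\scr H^\circ$, which contains $x$.
\end{proof}

\section{Obstructions and the main result}\label{sec:main}

\subsection{Monoidal transformations}
Let $\Spc^\fet_{\A^1}(\scr X)$ be defined like $\Spc^\fet(\scr X)$, but with only the projections $\A^1\times A\to A$ in place of all torsors. In this subsection $k$ is an algebraically closed field, and $\Sch_k$ is the category of $k$-schemes of finite type. A scheme $Z\in\Sch_k$ defines a presheaf $h_Z$ on $\SmQA_k$, and hence an object $\Sigma^\infty_+Z\in\SH(k)$.

\begin{lemma}\label{lem:obstruction}
Let $H$ be an affine algebraic group over $k$, and $\nu:\Phi_0\to\Phi_1$ a transformation of functors $\SmQA_{BH}\to\Sch_k$. Assume the following.
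\begin{enumerate}
\item[(a)] Each $\Phi_i$ preserves finite products, finite coproducts, finite étale morphisms, pullbacks of these, and Nisnevich squares.
\item[(b)] The naturality square of $\nu$ at a finite étale morphism is cartesian.
\item[(c)] On schemes with trivial action, $\Phi_0$, $\Phi_1$ and $\nu$ are the identity.
\end{enumerate}
Then $A\mapsto\Sigma^\infty_+\nu_A$ extends to a colimit preserving symmetric monoidal functor
\[ \Spc^\fet_{\A^1}(BH)[T^{-1}]\to\Fun(\Delta^1,\SH(k)), \]
which sends dualizable objects to equivalences. If the $\Phi_i$ preserve torsors, this functor factors through $\Spc^\fet(BH)[T^{-1}]$.
\end{lemma}
\begin{proof}
By (a) the $\Phi_i$ induce symmetric monoidal functors on categories of finite étale spans. By (b), $\nu$ induces a symmetric monoidal transformation between them; see \cite[Appendix C]{BH}. Compose with the restricted Yoneda embedding from spans in $\Sch_k$ to $\PSh_\Sigma(\Cor^\fet(k))$. This functor is lax symmetric monoidal, and it sends $Z$ to $Fh_Z$ by (B2). It is symmetric monoidal because $F$ and $Z\mapsto h_Z$ are. Compose further with the functor to $\Spc^\fet(k)[T^{-1}]\wequi\SH(k)$, and extend by colimits.

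By universality of colimits, $Z\mapsto h_Z$ takes Nisnevich squares to motivic pushouts and torsors to motivic equivalences. By (c), $T$ goes to the invertible object $\id_T$. This gives the required factorizations. Finally, a monoidal transformation is invertible on a dualizable object: its inverse is the dual of its value on the dual object.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $H$ be a connected diagonalizable group over $k$ and $V$ a representation on which $H$ acts nontrivially. Then $T^V$ is not dualizable in $\Spc^\fet(BH)[T^{-1}]$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:obstruction} to the inclusion $\nu_A:A^H\to A$. Let $A'\to A$ be étale and equivariant, and put $A''=A'\times_AA^H$. The action and the projection $H\times A''\to A''$ are morphisms over $A^H$ into a separated étale $A^H$-scheme. Their equalizer is open and closed and contains $\{1\}\times A''$. As $H$ is connected, the two morphisms agree, and so $A''=(A')^H$. This gives (b) and the parts of (a) concerning étale morphisms. The rest of (a) is clear, as is (c). Fixed points preserve torsors because $H$ is linearly reductive.

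Write $V=V^H\oplus V'$ with $V'\ne0$. The image of $T^V$ is the map $T^{V^H}\to T^{V^H}\wedge T^{V'}$ in $\SH(k)$ induced by the zero vector of $V'$. Moving this vector to a nonzero one shows that the map is null. Its target is nonzero, so it is not an equivalence.
\end{proof}

\begin{remark}
The target remains nonzero after rationalization. So the Guillou--May theorem for $B\mu_p$ in characteristic $p$ fails even with rational coefficients.
\end{remark}

\subsection{Main result}

\begin{theorem}\label{thm:thom}
Let $\scr X\to\scr Y$ be a morphism of locally basic stacks and $V$ a vector bundle on $\scr X$. The following are equivalent.
\begin{enumerate}
\item $T^V$ is invertible in $\scr D_{\scr Y}(\scr X)$.
\item $T^V$ is dualizable in $\scr D_{\scr Y}(\scr X)$.
\item For each geometric point $x$ of $\scr X$, all connected diagonalizable subgroups of $N_x$ act trivially on $V_x$.
\end{enumerate}
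\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{prop:sufficient}. Let $x\in\scr X(k)$ be a geometric point and $H\subset N_x$ a connected diagonalizable subgroup. The morphism $BH\to\scr X$ lies over $\Spec k\to\scr Y$. So there is a symmetric monoidal functor $\scr D_{\scr Y}(\scr X)\to\Spc^\fet(BH)[T^{-1}]$ sending $T^V$ to $T^{V_x}$. By Proposition \ref{prop:necessary}, (2) implies (3).
\end{proof}

\begin{theorem}\label{thm:main}
Let $f:\scr X\to\scr Y$ be a morphism of locally basic stacks. The following are equivalent.
\begin{enumerate}
\item $\gamma_f:\Spc^\fet(\scr X)\otimes_{\Spc(\scr Y)}\SH(\scr Y)\to\SH(\scr X)$ is an equivalence.
\item $\gamma_f$ is fully faithful.
\item For each geometric point $x$ of $\scr X$, the group $N_x^0$ is unipotent.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{prop:gens}. A connected affine algebraic group over an algebraically closed field is unipotent if and only if it contains no $\Gm$ (in characteristic zero) or no $\mu_p$ (in characteristic $p$) \cite[\S4]{SGA}. So (3) says that no $N_x$ has a nontrivial connected diagonalizable subgroup.

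Assume (3). We must show that $\scr D_{\scr Y}(\scr X)\to\scr D_{\scr X}(\scr X)$ is an equivalence. By descent and \eqref{eq:change} we may assume that $\scr X$ and $\scr Y$ are basic. The functor is then the universal one inverting $\Sph_{\scr X}$. By Theorem \ref{thm:thom} these objects are already invertible.

Assume (1). Choose a cover $\scr X'\to\scr X$ and a quasi-affine morphism $\scr X'\to B\GL_m$, and let $V$ be the corresponding vector bundle on $\scr X'$. By Lemma \ref{lem:etale}, $\scr D_{\scr Y}(\scr X')\to\scr D_{\scr X}(\scr X')\wequi\scr D_{\scr X'}(\scr X')$ is an equivalence. So $T^V$ is invertible in $\scr D_{\scr Y}(\scr X')$. The stabilizers of $\scr X'$ act faithfully on $V$, and each geometric point of $\scr X$ has a lift to $\scr X'$ with the same stabilizer. Thus (3) follows from Theorem \ref{thm:thom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
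For (1) and (2), take $\scr Y=\Spec\Z$ and use Example \ref{ex:basic}. For (3), note that a linearly reductive unipotent group is trivial.
\end{proof}

\subsection{Contracting only the affine line}

\begin{proposition}\label{prop:wild}
Let a finite group $G$, with regular representation $\rho$, act on a qcqs scheme $X$. If the order of the stabilizer of each geometric point is invertible at that point, then $\Spc^\fet_{\A^1}(X\sslash G)[T^{-1}]\wequi\SH(X\sslash G)$. Otherwise $T^\rho$ is not invertible in $\Spc^\fet_{\A^1}(X\sslash G)[T^{-1}]$.
\end{proposition}
\begin{proof}
In the first case, every object of $\SmQA_{X\sslash G}$ has a cover by the quotient of an affine scheme by $G$. (Take the Weil restriction of an affine Zariski cover along the $G$-torsor, which is a cover by \cite[Remark 3.18]{Bac}, and then pass to invariant affine opens.) Such a quotient is a tame stack with affine coarse space, so it is cohomologically affine \cite[Theorem 3.2]{AOV}. Hence torsors are locally trivial and $\Spc^\fet_{\A^1}(X\sslash G)=\Spc^\fet(X\sslash G)$. Now Corollary \ref{cor:intro} applies.

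In the second case some geometric point, over an algebraically closed field $k$ of characteristic $p$, is fixed by a subgroup $H\wequi\Z/p$. The restriction of $\rho$ to $H$ is a multiple of the regular representation. By pullback we may therefore assume that $X=\Spec k$ and $G=H$. For $A\in\SmQA_{BH}$ let $\Phi_0(A)=(A^H)_\red$, and let $\Phi_1(A)$ be its schematic image in the quotient scheme $A/H$. We check the hypotheses of Lemma \ref{lem:obstruction} for the projection $\nu:\Phi_0\to\Phi_1$. Condition (c) and the preservation of coproducts are clear.

Since $k$ is perfect, $\Phi_0$ preserves products. For $\Phi_1$ we may restrict to invariant affine opens $A$ and $A'$. Write $\Phi_0(A)=\Spec R$, so that $\Phi_1(A)=\Spec\bar R$ with $\bar R$ the image of $\scr O(A)^H$ in $R$, and similarly for $A'$. The map $(\scr O(A)\otimes\scr O(A'))^H\to R\otimes R'$ factors through $(\scr O(A)\otimes R')^H=\scr O(A)^H\otimes R'$. So its image lies in $\bar R\otimes R'$, and by symmetry in $R\otimes\bar R'$. The image is therefore exactly $\bar R\otimes\bar R'$, as needed.

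An equivariant étale morphism induces equivariant isomorphisms of henselian local rings at fixed $k$-points. Invariants, fixed loci, reduction and images all commute with henselization, so both $\Phi_i$ preserve étale morphisms. They also preserve finite morphisms. Moreover $\Phi_i(A)(k)=A(k)^H$ for both $i$, and an étale morphism in $\Sch_k$ which is bijective on $k$-points is an isomorphism. This gives (b) and the rest of (a).

The fixed locus of $\rho=\A^p$ is the diagonal $\Spec k[t]$. The invariant polynomials are spanned by the powers of $x_1\cdots x_p$ and the sums over free orbits of monomials. The former restrict to the powers of $t^p$, and the latter restrict to zero. So the functor of Lemma \ref{lem:obstruction} sends $T^\rho$ to the endomorphism $t\mapsto t^p$ of $T$. This endomorphism acts as multiplication by $p$ on the motivic cohomology group $\tilde H^{2,1}(T,\Z)=\Z$, so it is not an equivalence. Hence $T^\rho$ is not dualizable, and in particular not invertible.
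\end{proof}

\end{document}
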